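\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\forces}{\Vdash}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\cantor}{{}^\omega 2}
\newcommand{\res}{{\restriction}}

\title[Coding with Help and Bounding Forcing]
{Generic Coding with Help \\ and Bounding Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Hathaway proved that any real $a$ outside a countable transitive model $M$ computes any given real when joined with a suitable Tree-Hechler generic over $M$. We show that if $M\models\zfc$, the generic can instead be taken for a proper $\baire$-bounding forcing, and that one generic can serve countably many reals $a$ at once. The forcing is c.c.c.\ if $M\models\diamondsuit$. It cannot be c.c.c.\ if $M$ satisfies the P-ideal dichotomy, and it can never have the Sacks property. Cohen forcing does not work. Among the c.c.c.\ forcings that absorb a Cohen real, those that work are exactly those adding a Borel function that is discontinuous on every perfect set of the ground model.
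\end{abstract}

\maketitle

\section{Introduction}

By an argument of Mostowski, a pair of Cohen reals over a countable transitive model (c.t.m.)\ $M$ can compute any given real, even one that lies in no forcing extension of $M$ (see \cite{blockchains}). Friedman and Hathaway \cite{FH} proved that one member of such a pair may be an arbitrary real outside $M$, provided the other is taken generic for Tree-Hechler forcing $\mbb{H}$. That is, for all reals $a\notin M$ and $x$ there is an $\mbb{H}^M$-generic real $g$ over $M$ with $x\le_T a\oplus g$.

Such a $g$ dominates every function in $M$. Question 7.1 of \cite{FH} asks which forcings can take the place of $\mbb{H}$, and in particular whether Cohen forcing $\mbb{C}$ or some $\baire$-bounding forcing can. (A forcing is \textit{$\baire$-bounding}, or just \textit{bounding}, iff each element of $\baire$ in the extension is bounded by one in the ground model.) We settle both particular cases. We answer the general question for c.c.c.\ forcings, up to a Cohen factor.

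\begin{definition}\label{helpful}
Let $M$ be a c.t.m.\ of $\zfc$ and let $\mbb{P}\in M$ be a poset. A real $a\in\cantor$ is \textit{$(\mbb{P},M)$-helpful} iff for every $x\in\baire$ there are a $\mbb{P}$-generic $G$ over $M$ and a Borel function $f:\cantor\to\baire$ coded in $M[G]$ such that $f(a)=x$. We say $\mbb{P}$ \textit{codes with help} over $M$ iff every $a\in\cantor-M$ is $(\mbb{P},M)$-helpful.
\end{definition}

The definition in \cite{FH} asks instead that $x\in L(a,G)$. We use a Borel version because that requirement depends on the surrounding universe: it is vacuous if $V=L$. Our main theorem gives Turing reductions, so it applies to either version. For Cohen forcing see Remark~\ref{literal}.

The closest earlier results are these.
\begin{itemize}
\item[1)] The forcing $\mbb{H}$ codes with help \cite[Theorem 1.3]{FH}.
\item[2)] Habi\v{c} and Friedman independently showed that reals unbounded over $M$ are helpful for $\mbb{C}$ (see the introduction of \cite{FH}).
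\item[3)] Day and Dzhafarov \cite{DD} found a perfect set of reals none of which joins a weakly $2$-generic real above $\emptyset'$. They did the same for $2$-random reals.
\item[4)] When both reals may be chosen, Mostowski's phenomenon is known for many forcings, including random forcing \cite{HWZ}.
\end{itemize}

Our main result is that the generic need not add even an unbounded real.

\begin{theorem}[Bounding Coding with Help]\label{main}
Let $M$ be a transitive model of $\zfc$ that contains only countably many sets of reals. In $M$ there are a proper $\baire$-bounding forcing $\mbb{P}$ and a $\mbb{P}$-name $\dot g$ for a real with the following property. Given distinct $a_0,a_1,\ldots\in\cantor-M$ and arbitrary $x_0,x_1,\ldots\in\baire$, there is a $\mbb{P}$-generic $G$ over $M$ such that
$$x_n\le_T a_n\oplus\dot g^G\quad\text{for all }n.$$
If $M\models\diamondsuit$, then $\mbb{P}$ can be taken to be c.c.c.\ and of size $\aleph_1$ in $M$.
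\end{theorem}

Apart from the Axiom of Choice, the hypothesis on $M$ is that of \cite{FH}. The theorem is sharp in two respects. ``Bounding'' cannot be strengthened to the Sacks property (Proposition~\ref{no_cohen}), and the hypothesis $\diamondsuit$ cannot be dropped from the last sentence (Corollary~\ref{pid}). Proposition~\ref{no_cohen} also shows that $\mbb{C}$ does not code with help.

The general question leads to the following notion. Perfect sets are nonempty subsets of $\cantor$, and coded sets are always reinterpreted in the model at hand.

\begin{definition}
A Borel function $f:\cantor\to\baire$ is \textit{Sierpi\'nski--Zygmund over $M$} iff $f\res P$ is discontinuous for every perfect set $P$ coded in $M$. A poset in $M$ \textit{adds an SZ function} iff some condition forces that such an $f$ exists.
\end{definition}

\begin{theorem}\label{char}
Let $M$ be a c.t.m.\ of $\zfc$. Suppose that in $M$ either $\mbb{P}$ is c.c.c., or $\ch$ holds and $\mbb{P}$ is proper of size at most $\aleph_1$. Then $\mbb{P}\times\mbb{C}$ codes with help over $M$ iff $\mbb{P}\times\mbb{C}$ adds an SZ function. In the c.c.c.\ case, this holds iff some Sacks real over $M$ is $(\mbb{P}\times\mbb{C},M)$-helpful.
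\end{theorem}

The proof of Theorem~\ref{main} borrows from three sources. Its generic is a Turing functional that can be kept from acting on finitely many reals, and dense sets are handled by compactness. These ideas come from Kumabe--Slaman forcing \cite{SS} and Miller's eventually different forcing \cite{Miller}. Dense sets are sealed along a $\diamondsuit$-sequence, as in Jensen \cite{Jensen}. Finally, we build a locally compact refinement of the topology of $\cantor$, as in the Kunen line \cite{JKR}. The new step is Lemma~\ref{main_lemma}, which uses this refinement to carry out a fusion without losing the ability to code.

We begin with two applications. Sections 3 and 4 contain the negative results and Theorem~\ref{char}. Section 5, which can be read independently, proves Theorem~\ref{main}.

\section{Amalgamation failure for bounding extensions}

The non-amalgamating extension in \cite[Theorem 2.1]{FH} is obtained by a collapse followed by $\mbb{H}$. When a real witnesses the difference between the two models, a much milder extension suffices.

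\begin{cor}
Let $J$ and $M$ be c.t.m.'s of $\zfc$ of height $\alpha$, and suppose $M-J$ contains a real. Then $J$ has a proper bounding extension $N$ such that for no real $a\in M-J$ is $N\cup\{a\}$ included in a transitive model of $\zfc$ of height $\alpha$. If $J\models\diamondsuit$, the extension can also be taken to be c.c.c.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} over $J$. Let the $a_n$ list the reals of $M-J$, and let each $x_n$ code a well-ordering of type $\alpha$.
\end{proof}

\begin{cor}
Assume $0^\#$ exists. For all reals $a\notin L$ and $x$ there is a real $g$ such that $x\le_T a\oplus g$, the models $L$ and $L[g]$ have the same cofinalities, and every element of $\baire\cap L[g]$ is bounded by a constructible function.
\end{cor}
\begin{proof}
The model $L$ satisfies $\diamondsuit$ and contains only countably many sets of reals.
\end{proof}

\section{What cannot replace $\mbb{H}$}

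In this section and the next, $M$ is a c.t.m.\ of $\zfc$. For $\sigma\in{}^{<\omega}2$, let $[\sigma]$ be the set of reals extending $\sigma$.

Suppose that for every $\mbb{P}$-generic $G$ over $M$, both $a$ and $G$ lie in a common forcing extension of $M$. Then $a$ is not $(\mbb{P},M)$-helpful, since no such extension contains a real coding the height of $M$. Each negative result in this section is of this strong kind.

Recall that an extension of $M$ has the \textit{Sacks property} iff for each $h\in\baire$ in it there is $S\in M$ with $|S(n)|\le 2^n$ and $h(n)\in S(n)$ for all $n$.

\begin{fact}[see \cite{BJ}]\label{sacks_fact}
If a forcing extension $N$ of $M$ has the Sacks property, then every meager set coded in $N$ is included in one coded in $M$. Hence every Cohen real over $M$ is Cohen over $N$. Sacks forcing has the Sacks property.
\end{fact}

\begin{proposition}\label{no_cohen}
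No Sacks real over $M$ is $(\mbb{C},M)$-helpful. If $\mbb{P}$ has the Sacks property, then no Cohen real over $M$ is $(\mbb{P},M)$-helpful.
\end{proposition}
\begin{proof}
By Fact~\ref{sacks_fact}, if $M[H]$ has the Sacks property and $c$ is any Cohen real over $M$, then $M[H][c]$ is a forcing extension of $M$.
\end{proof}

\begin{remark}\label{literal}
Suppose $0^\#$ exists and $M=L_\alpha$ for a countable indiscernible $\alpha$. If $s$ is Sacks over $M$ and $c$ is Cohen over $M$, then the same argument shows that $L[s,c]$ is a forcing extension of $L$, and so omits $0^\#$. Thus Cohen forcing also fails under the definition in \cite{FH}. In particular, the unpublished claim about Sacks reals in item 4) of the introduction of \cite{FH} is not correct as stated.
\end{remark}

The next lemma shows that this is the only obstruction for $\mbb{C}$: a c.t.m.\ $N\supseteq M$ of $\zfc$ of the same height contains a $(\mbb{C},M)$-helpful real iff some Cohen real over $M$ is not Cohen over $N$. Part 2) is the result of Habi\v{c} and Friedman, which we will need later.

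\begin{lemma}\label{cohen_coding}
Let $x$ be a real.
\begin{itemize}
\item[1)] If $D\subseteq{}^{<\omega}2$ is open dense and is missed by some Cohen real over $M$, then $x\le_T D\oplus c$ for some Cohen real $c$ over $M$.
\item[2)] If $e\in\baire$ is bounded by no function in $M$, then $x\le_T e\oplus c$ for some Cohen real $c$ over $M$.
\end{itemize}
\end{lemma}
\begin{proof}
1) Assume $x\in\cantor$. Let the Cohen real $c_0$ miss $D$, and let $W$ be the set of minimal elements of $D$. Given $\sigma$ and an open dense $D'\in M$, some $\sigma^\frown(c_0\res n)$ is in $D'$. Since $c_0\res n\notin D$, it extends to some $w\in W$, and then $\sigma^\frown w\in D'$. So there is a Cohen real $c$ over $M$ of the form $w_0\,x(0)\,w_1\,x(1)\cdots$ with each $w_n\in W$. As $W$ is an antichain, $D\oplus c$ computes $x$.

2) Assume $e$ is strictly increasing. Let $D\le_T e$ consist of the strings that are defined and constantly $0$ on some interval $[k,e(k)]$. Suppose $\sigma\notin D$ ends with $1$ and $D'\in M$ is open dense. In $M$ choose, for each $k\ge|\sigma|$, a string $\tau_k\in D'$ that extends $\sigma^\frown 1^{k-|\sigma|}$ and ends with $1$. For some $k$ we have $e(k)\ge|\tau_k|$, and then $\tau_k\notin D$. Iterating this gives a Cohen real that misses $D$, so 1) applies.
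\end{proof}

A \textit{Maharam algebra} is a complete Boolean algebra with a strictly positive submeasure $\nu$ such that $\nu(b_n)\to0$ whenever $b_n$ decreases to $0$. Random forcing is an example.

\begin{proposition}\label{maharam}
Let $\mbb{B}$ be a Maharam algebra in $M$ and let $s$ be Sacks over $M$. Then every $\mbb{B}$-generic $G$ over $M$ is generic over $M[s]$.
\end{proposition}
\begin{proof}
Let $W\in M[s]$ be a maximal antichain of $\mbb{B}-\{0\}$. No set $\{b:\nu(b)>1/n\}$ includes an infinite antichain, and this is absolute, so $W$ is countable in $M[s]$. Sacks forcing is proper and has continuous reading of names. So in $M$ there are a sequence $\langle p_n:n<\omega\rangle$ and a continuous $w:\cantor\to\mc{P}(\omega)$ with $W=\{p_n:n\in w(s)\}$. Working in $M$, put
$$b_\sigma=\bigvee\{p_n: n\le|\sigma|\text{ and }(\forall y\in[\sigma])\,n\in w(y)\},\qquad b_y=\bigvee_k b_{y\res k}.$$
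It suffices to show that some $b_{s\res k}$ is in $G$.

The functions $y\mapsto\nu(b_y-b_{y\res k})=\lim_l\nu(b_{y\res l}-b_{y\res k})$ are Borel and tend to $0$ pointwise. By Egorov's theorem, applied to a nonatomic measure, every perfect set has a perfect subset $P$ on which they converge uniformly. Choose $k_0<k_1<\cdots$ with $\nu(b_y-b_{y\res k_n})\le4^{-n}$ for $y\in P$. Then shrink $P$ so that $|\{y\res k_{n+1}:y\in P\}|\le2^n$ for all $n$. By genericity, $s$ lies in a set $P$ of this kind.

Let $d_n=\bigvee_{y\in P}(b_{y\res k_{n+1}}-b_{y\res k_n})$. Then $\nu(d_n)\le2^{-n}$, so for some $m$ the complement $q$ of $\bigvee_{n\ge m}d_n$ is in $G$. Now $q-b_{s\res k_m}$ is disjoint from every $b_{s\res k}$, and hence from every member of $W$. So it is $0$, and $b_{s\res k_m}\in G$.
\end{proof}

\begin{cor}\label{pid}
If $M$ satisfies the P-ideal dichotomy, then no c.c.c.\ bounding forcing codes with help over $M$.
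\end{cor}
\begin{proof}
Under the P-ideal dichotomy, every weakly distributive c.c.c.\ complete Boolean algebra is a Maharam algebra \cite{BJP,Vel}. For c.c.c.\ algebras, weakly distributive is the same as bounding.
\end{proof}

\section{Sierpi\'nski--Zygmund functions}

Here we prove Theorem~\ref{char}. That Sacks reals are the test case parallels Miller's theorem that an ultrafilter preserved in some extension with a new real is preserved by Sacks forcing (see \cite{CGH}). The use of closed sets in the next proof is modeled on that argument.

\begin{lemma}\label{sz_suffices}
If $\mbb{P}\in M$ is any poset that adds an SZ function, then $\mbb{P}\times\mbb{C}$ codes with help over $M$.
\end{lemma}
\begin{proof}
Fix $a\in\cantor-M$. For each name $\dot H\in M$ for a closed subset of $\cantor$, consider the conditions $p$ such that either $p\forces\dot H\cap[a\res n]=\emptyset$ for some $n$, or $p\forces\dot H\cap[a\res n]\ne\emptyset$ for every $n$. They form a dense set, which need not be in $M$. Choose a generic $G$ over $M$ that meets these countably many sets and is such that $M[G]$ has an SZ function $f$.

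Every closed set $H$ that is coded in $M[G]$ and contains $a$ includes a perfect set coded in $M$. Indeed, take a name $\dot H$ for it and $p\in G$ as above. The tree $T=\{\sigma:p\forces\dot H\cap[\sigma]\ne\emptyset\}$ is in $M$, its branches lie in $H$, and $a$ is one of them. A tree in $M$ with a branch outside $M$ has a perfect subtree in $M$.

In $M[G]$, the graph of $f$ is a continuous injective image of a closed subset of $\baire$ \cite[Theorem 13.7]{Kechris}. So there is a Borel $w:\cantor\to\baire$ such that $y\mapsto(f(y),w(y))$ has closed graph. By $\Pi^1_1$ absoluteness the same closed set is its graph in $V$.

Suppose $f(a)$ and $w(a)$ are bounded by some $h\in M[G]$. On the set $H=\{y:f(y),w(y)\le h\}$ the map $(f,w)$ has compact graph. Thus $H$ is closed, $a\in H$, and $f\res H$ is continuous. Since $H$ includes a perfect set coded in $M$, this contradicts the choice of $f$.

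So $f(a)+w(a)$ is unbounded over $M[G]$. Now apply Lemma~\ref{cohen_coding} over $M[G]$.
\end{proof}

\begin{lemma}\label{dominating}
If some condition of $\mbb{P}$ forces that there is a dominating real over $M$, then $\mbb{P}\times\mbb{C}$ adds an SZ function.
\end{lemma}
\begin{proof}
Let $d\in M[G]$ be positive, increasing and dominating. Cut a Cohen real over $M[G]$ into consecutive strings $\sigma_n$ of length $d(n)$, and put $U_m=\bigcup_{n\ge m}[\sigma_n]$. Let $f(y)$ be the characteristic function of $\{m:y\in U_m\}$.

Let $P$ be a perfect set coded in $M$, and let $\mu$ be a nonatomic probability measure on $P$ coded in $M$. By genericity each $U_m\cap P$ is dense in $P$. Since $d$ is dominating, $\mu([\sigma_n])\le2^{-n}$ for large $n$, so $P\not\subseteq U_m$ for large $m$. Then $U_m\cap P$ is not closed, so $f\res P$ is discontinuous.
\end{proof}

The converse uses the method of Aronszajn trees of perfect sets, due to Todor\v{c}evi\'c (see \cite{GM}).

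\begin{lemma}\label{sz_needed}
Let $\mbb{P}$ be as in Theorem~\ref{char}, and suppose it adds no SZ function. Then there is an $a\in\cantor-M$ such that, for every $\mbb{P}$-generic $G$ over $M$ and every Borel $f:\cantor\to\baire$ coded in $M[G]$, some function in $M[G]$ bounds $f(a)$. In the c.c.c.\ case, $a$ can be any Sacks real over $M$.
\end{lemma}
\begin{proof}
It suffices that each such $f$ be continuous, in $M[G]$, on some perfect set $P$ that is coded in $M$ and contains $a$. For then $f[P]$ has a bound in $M[G]$ by compactness, and by $\Pi^1_1$ absoluteness this bound applies to $f(a)$.

Work in $M$. For perfect sets, write $P'\le_nP$ iff $P'\subseteq P$ and $P'$ meets each $[\sigma]$ with $|\sigma|=n$ that $P$ meets. A \textit{cluster} is a nonempty countable family of perfect sets. Write $\mc{C}'\preceq\mc{C}$ iff each member of $\mc{C}'$ is included in a member of $\mc{C}$, and for all $P\in\mc{C}$ and $n$ there is $P'\in\mc{C}'$ with $P'\le_nP$. This is a preorder.

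Every sequence $\mc{C}_0\succeq\mc{C}_1\succeq\cdots$ has a lower bound. To see this, let $P\in\mc{C}_i$ and $n<\omega$. Put $P_i=P$ and $n_i=n$. For $e\ge i$, choose $P_{e+1}\le_{n_e}P_e$ in $\mc{C}_{e+1}$. Then choose $n_{e+1}$ so that in the tree of $P_{e+1}$ each string of length $n_e$ has two extensions of length $n_{e+1}$. The set $\bigcap_eP_e$ is perfect, is $\le_nP$, and is included in a member of every $\mc{C}_e$. One such set for each $(i,P,n)$ gives the lower bound.

Next we claim:
\begin{itemize}
\item[$(*)$] Given a cluster $\mc{C}$, a condition $p$ and a name $\dot f$ for a Borel function, there are $\mc{C}'\preceq\mc{C}$ and $q\le p$ such that $q$ forces $\dot f$ to be continuous on each member of $\mc{C}'$.
\end{itemize}
Let $\varphi_n$, for $n<\omega$, be homeomorphisms from $\cantor$ onto the nonempty sets $P\cap[\sigma]$ with $P\in\mc{C}$, each such set being used. The function $y\mapsto\langle\dot f(\varphi_n(y)):n<\omega\rangle$, viewed as a map into $\baire$, is forced not to be SZ. So some $q\le p$ forces it to be continuous on some perfect set $R$ of $M$. Let $\mc{C}'$ consist of those nonempty finite unions of sets $\varphi_n[R]$ that are included in a member of $\mc{C}$. This proves $(*)$.

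Suppose $\mbb{P}$ is c.c.c., and fix $\dot f$ and a perfect set $P$. Starting from $\mc{C}_0=\{P\}$, build a decreasing sequence of clusters $\mc{C}_\xi$, taking lower bounds at limits, together with conditions $q_\xi$. As long as some $p$ is incompatible with all earlier $q_\eta$, obtain $\mc{C}_{\xi+1}$ and $q_\xi\le p$ from $(*)$. The process stops at a countable $\xi$ with a maximal antichain. Each member of $\mc{C}_\xi$ is then a subset of $P$ on which every condition forces $\dot f$ to be continuous. So such sets are dense in Sacks forcing, and every Sacks real over $M$ is as required.

In the other case, properness and $\ch$ give $\aleph_1$ names for Borel functions whose values include every Borel function in every extension. (Use codes named by countably many countable antichains.) List the pairs consisting of a condition and such a name as $(p_\xi,\dot f_\xi)$ for $\xi<\omega_1$. Build a decreasing sequence of clusters, obtaining $\mc{C}_{\xi+1}$ and $q_\xi\le p_\xi$ from $(*)$ applied to $\dot f_\xi$. For each listed name $\dot f$, the set $\{q_\xi:\dot f_\xi=\dot f\}$ is dense.

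Now return to $V$, where $\omega_1^M$ has cofinality $\omega$. The lower bound construction, carried out along a cofinal $\omega$-sequence, gives a perfect set that is included in a member of every $\mc{C}_\xi$. Any element of it outside $M$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
The poset $\mbb{P}'=\mbb{P}\times\mbb{C}$ satisfies the same hypothesis as $\mbb{P}$, and it has the same generic extensions as $\mbb{P}'\times\mbb{C}$. If $\mbb{P}'$ adds an SZ function, then it codes with help by Lemma~\ref{sz_suffices}.

If not, then it adds no dominating real, by Lemma~\ref{dominating}. Let $x$ dominate $M$, and let $a$ be given by Lemma~\ref{sz_needed} for $\mbb{P}'$. No $\mbb{P}'$-extension contains a bound for $x$, so $x$ witnesses that $a$ is not $(\mbb{P}',M)$-helpful. In the c.c.c.\ case this applies to every Sacks real $a$.
\end{proof}

\section{Proof of the Bounding Coding with Help Theorem}

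As in \cite{FH}, we must be able to meet dense sets without sending information to $a$, and also to send $a$ a bit of our choice. To make the forcing bounding we close it under certain fusions. Each step of a fusion may put more reals out of reach of our messages. In the limit these could fill a perfect set, which would contain reals outside $M$. The main work is to keep them inside a countable closed set.

\subsection{Sending bits to a real}

Let
$$X=\prod_{l<\omega}\big(({}^l2\times2)\cup\{*\}\big),$$
a compact space. A \textit{node} is a finite initial segment of a point of $X$. An entry $(\sigma,i)$ \textit{sends the bit $i$} to each $c\in[\sigma]$. The entry $*$ sends nothing. If $g\in X$ sends infinitely many bits to $c$, then the sequence of these bits is computable from $c\oplus g$.

The letters $A$ and $B$ denote finite subsets of $\cantor$. For a node $t$ and a node or point $y$, write $y\sqsupseteq_At$ iff $y$ extends $t$ and no entry $y(l)$ with $l\ge|t|$ sends a bit to a member of $A$. For closed $K\subseteq X$, define the closed set
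$$K(t,A)=\{y\in K:y\sqsupseteq_At\}.$$

\begin{definition}
A node $t$ is \textit{$m$-free in $K$} iff $K(t,A)\ne\emptyset$ whenever $|A|\le m$. A set $K\subseteq X$ is \textit{free} iff it is nonempty and closed and, for each $m$, every point of $K$ has infinitely many initial segments that are $m$-free in $K$.
\end{definition}

Let $\mc{A}_m$ be the compact space of subsets of $\cantor$ of size at most $m$, with the Vietoris topology. A basic neighborhood of $A$ is given by fixing $\{c\res n:c\in A\}$. For nodes $u$ and $t$, the relation $u\sqsupseteq_At$ is a clopen condition on $A$.

\begin{lemma}\label{clopen}
If $K$ is free, then $\{A\in\mc{A}_m:K(t,A)\ne\emptyset\}$ is clopen.
\end{lemma}
\begin{proof}
By K\"onig's lemma, $K(t,A)\ne\emptyset$ iff the tree of $K$ has nodes $u\sqsupseteq_At$ of every length $\ge|t|$. This is a closed condition. By freeness, $K(t,A)\ne\emptyset$ iff some $u\sqsupseteq_At$ is $m$-free in $K$. This is an open condition.
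\end{proof}

\subsection{Requests and good sets}

\begin{definition}
A \textit{request} is a tuple $\rho=(t,B,k,j)$, where $t$ is a node, $B\subseteq\cantor$ is finite and $k,j<\omega$. A \textit{$\rho$-task for $K$} is a triple $(c,i,A)\in\cantor\times2\times\mc{A}_k$ such that
$$A\cap[c\res j]=\emptyset\quad\text{and}\quad K(t,A\cup B\cup\{c\})\ne\emptyset.$$
A \textit{solution} of this task in $K$ is a node $u\sqsupseteq_{A\cup B}t$ such that
\begin{itemize}
\item exactly one entry $u(l)$ with $l\ge|t|$ sends a bit to $c$, and that bit is $i$;
\item $K(u,A\cup B\cup\{c\})\ne\emptyset$.
\end{itemize}
We say $K$ \textit{meets $\rho$ off $E$} iff every $\rho$-task $(c,i,A)$ for $K$ with $c\notin E$ has a solution in $K$.
\end{definition}

\begin{lemma}\label{bounded}
Suppose $K$ is free and meets $\rho$ off $E$, and $F\subseteq\cantor$ is closed and disjoint from $E$. Then there is an $l$ such that every $\rho$-task $(c,i,A)$ for $K$ with $c\in F$ has a solution of length at most $l$.
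\end{lemma}
\begin{proof}
By Lemma~\ref{clopen}, these tasks form a compact space, and each node solves an open set of them.
\end{proof}

\begin{definition}
A \textit{ring} is a countable family $\mc{R}$ of countable closed subsets of $\cantor$ that contains $\emptyset$ and is closed under finite unions, differences, and intersections with clopen sets. An \textit{$\mc{R}$-request} is a request $(t,B,k,j)$ with $B\subseteq\bigcup\mc{R}$. A set $K$ is \textit{$\mc{R}$-good} iff it is free and meets each $\mc{R}$-request off some member of $\mc{R}$.
\end{definition}

There are only countably many $\mc{R}$-requests. The essential feature of a ring is that the difference of two of its members is \textit{closed}.

\begin{lemma}\label{closure}
\begin{itemize}
\item[1)] $X$ is $\{\emptyset\}$-good.
\item[2)] The union of two $\mc{R}$-good sets is $\mc{R}$-good.
\item[3)] If $K$ is $\mc{R}$-good, $B_0\subseteq\bigcup\mc{R}$ and $K(t_0,B_0)\ne\emptyset$, then $K(t_0,B_0)$ is $\mc{R}$-good.
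\end{itemize}
\end{lemma}
\begin{proof}
1) Every node is $m$-free in $X$, because it can be continued by $*$ forever. To solve a $(t,\emptyset,k,j)$-task $(c,i,A)$, extend $t$ by $*$'s to some length $l\ge j$ and append $(c\res l,i)$.

2) A task for the union is a task for one of the two sets. Free nodes and solutions persist to supersets.

3) Let $S=K(t_0,B_0)$. For $u\sqsupseteq_{B_0}t_0$ we have $S(u,A)=K(u,A\cup B_0)$. So such a $u$ is $m$-free in $S$ if it is $(m+|B_0|)$-free in $K$. Hence $S$ is free.

Let $\rho=(t,B,k,j)$ be an $\mc{R}$-request. If there is any $\rho$-task for $S$, then $t\sqsupseteq_{B_0}t_0$ or $t\sqsubseteq t_0$. In the first case, each $\rho$-task for $S$ is a $(t,B\cup B_0,k,j)$-task for $K$, and a solution of the latter in $K$ solves the former in $S$. In the second case, each $\rho$-task $(c,i,A)$ for $S$ satisfies $t_0\sqsupseteq_{A\cup B\cup\{c\}}t$ and is a $(t_0,B,k,j)$-task for $S$. A solution of the latter solves the former, so the first case applies.
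\end{proof}

\begin{lemma}[Adding a Point]\label{add_point}
Let $\mc{T}$ be a nonempty countable family of $\mc{R}$-good sets and let $b\in\cantor$. There is a ring $\mc{R}'\supseteq\mc{R}$ such that $b\in\bigcup\mc{R}'$ and every member of $\mc{T}$ is $\mc{R}'$-good.
\end{lemma}
\begin{proof}
We may assume $b\notin\bigcup\mc{R}$. Enumerate the pairs consisting of a member of $\mc{T}$ and an $\mc{R}$-request. If the $e$-th pair is $(K,(t,B,k,j))$, choose for each $n$ a set $E_{e,n}\in\mc{R}$ such that $K$ meets $(t,B,k+1,\max(j,n+1))$ off $E_{e,n}$. Let $W_n=[b\res n]-[b\res(n+1)]$ and
$$Z=\{b\}\cup\bigcup_{n<\omega}\ \bigcup_{e\le n}(W_n\cap E_{e,n}).$$
Then $Z-[b\res n]\in\mc{R}$ for all $n$, so $Z$ is countable and closed.

Let $\mc{R}'$ consist of the sets $F$ such that, for all large $n$, we have $F-[b\res n]\in\mc{R}$ and $F\cap[b\res n]$ is either $\emptyset$ or $Z\cap[b\res n]$. This is a ring containing $Z$. It includes $\mc{R}$, because the members of $\mc{R}$ are closed and omit $b$. Also $\bigcup\mc{R}'=\bigcup\mc{R}\cup\{b\}$.

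It remains to handle the new requests. With the $e$-th pair as above, we show that $K$ meets $(t,B\cup\{b\},k,j)$ off $E=Z\cup\bigcup_{n<e}E_{e,n}$. Let $(c,i,A)$ be a task with $c\notin E$. Then $c\in W_n$ for some $n$, and $c\notin E_{e,n}$. So $(c,i,A\cup\{b\})$ is a $(t,B,k+1,\max(j,n+1))$-task that has a solution. The same node solves the given task.
\end{proof}

\subsection{The Main Lemma and fusion}

An \textit{$\mc{R}$-family} is a countable set $\mc{T}$ of $\mc{R}$-good sets that contains $K(t,B)$ whenever $K\in\mc{T}$, $B\subseteq\bigcup\mc{R}$ and $K(t,B)\ne\emptyset$. Fix a ring $\mc{R}$ and an $\mc{R}$-family $\mc{T}$.

\begin{definition}
Let $\mc{D}$ be a set of closed subsets of $X$. A set is \textit{below} $\mc{D}$ iff it is included in a member of $\mc{D}$. We say $\mc{D}$ is \textit{rich at $K$} iff, for all nodes $t$ and all finite $A\subseteq\cantor$ with $K(t,A)\ne\emptyset$, there is an $S\in\mc{T}$ below $\mc{D}$ with $S\subseteq K$ and $S(t,A)\ne\emptyset$. We say $\mc{D}$ is \textit{rich in $\mc{T}$} iff it is rich at each $K\in\mc{T}$.
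\end{definition}

A \textit{patchwork} is a nonempty finite union of pairwise disjoint members of $\mc{T}$. It is a \textit{$\mc{D}$-patchwork} iff these members can be chosen below $\mc{D}$. Patchworks are $\mc{R}$-good by Lemma~\ref{closure}. The intersection of a $\mc{D}$-patchwork with a clopen set is empty or a $\mc{D}$-patchwork.

For closed sets, write $K'\le_{l,m}K$ iff $K'\subseteq K$ and, whenever $|t|\le l$ and $|A|\le m$,
$$K(t,A)\ne\emptyset\ \Longrightarrow\ K'(t,A)\ne\emptyset.$$
This relation is transitive, and it gets stronger as $l$ and $m$ increase.

\begin{lemma}\label{patch}
Let $\mc{D}$ be rich in $\mc{T}$, let $K$ be a patchwork and let $l,m<\omega$. There is a $\mc{D}$-patchwork $K'\le_{l,m}K$.
\end{lemma}
\begin{proof}
Consider the nodes $u$ of length at least $l$ that are $m$-free in some $S_u\in\mc{T}$ with $S_u\subseteq K$ and $S_u$ below $\mc{D}$. Let $U$ be the set of minimal such nodes.

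Suppose $|t|\le l$, $|A|\le m$ and $K(t,A)\ne\emptyset$. Richness at one of the pieces of $K$ gives an $S\in\mc{T}$ below $\mc{D}$ with $S\subseteq K$ and a point $y\in S(t,A)$. Since $S$ is free, $y$ has an initial segment $u\in U$, and $u\sqsupseteq_At$. The pairs $(t,A)$ in question form a compact space. So a finite set $U_0\subseteq U$ contains, for each of them, some $u\sqsupseteq_At$. Let $K'=\bigcup_{u\in U_0}S_u(u,\emptyset)$.
\end{proof}

This thinning may enlarge the exceptional set of a request. We now repair the damage.

\begin{lemma}[Main Lemma]\label{main_lemma}
Let $\mc{D}$ be rich in $\mc{T}$, let $K$ be a patchwork and let $l,m<\omega$. Suppose that for each $e\le n$, $K$ meets the $\mc{R}$-request $\rho_e$ off $E_e\in\mc{R}$. Then there is a $\mc{D}$-patchwork $K'\le_{l,m}K$ that meets each $\rho_e$ off the same set $E_e$.
\end{lemma}
\begin{proof}
Write $\rho_e=(t_e,B_e,k_e,j_e)$. Increase $l$ and $m$ so that $|t_e|\le l$ and $|B_e|+k_e+1\le m$ for all $e\le n$. By Lemma~\ref{patch}, take a $\mc{D}$-patchwork $K^0\le_{l,m}K$. Being $\mc{R}$-good, it meets each $\rho_e$ off some $E'_e\in\mc{R}$.

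The set $E'_e-E_e$ is closed. So by Lemma~\ref{bounded} there is an $l'\ge l$ such that, for each $e\le n$, every $\rho_e$-task $(c,i,A)$ for $K$ with $c\in E'_e-E_e$ has a solution in $K$ of length at most $l'$. Take a $\mc{D}$-patchwork $K^1\le_{l',m}K$.

By compactness, cover $K^0$ by finitely many sets $X(u,\emptyset)$, where $|u|\ge l'$ and $u$ is $m$-free in $K^0$. Let $O$ be their union, and put
$$K'=K^0\cup(K^1-O).$$
This is a $\mc{D}$-patchwork included in $K$.

We check that $K'\le_{l',m}K$. Suppose $|t|\le l'$, $|A|\le m$ and $K(t,A)\ne\emptyset$. Take $y\in K^1(t,A)$. If $y\notin O$, then $y\in K'(t,A)$. Otherwise $y$ extends one of the nodes $u$ defining $O$. Then $u\sqsupseteq_At$, so $\emptyset\ne K^0(u,A)\subseteq K'(t,A)$.

Finally, let $(c,i,A)$ be a $\rho_e$-task for $K'$ with $c\notin E_e$. It is a task for $K$, and so also for $K^0$, since $K^0\le_{l,m}K$. If $c\notin E'_e$, it has a solution in $K^0\subseteq K'$. If $c\in E'_e$, it has a solution in $K$ of length at most $l'$. That node is still a solution in $K'$, since $K'\le_{l',m}K$.
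\end{proof}

Say that $K$ is \textit{locally below} $\mc{D}$ iff there is an $l$ such that every nonempty $K(u,\emptyset)$ with $|u|\ge l$ is below $\mc{D}$. Every closed subset of a $\mc{D}$-patchwork is locally below $\mc{D}$, because finitely many disjoint compact sets are separated at a finite level.

\begin{lemma}[Fusion]\label{fusion}
Let $K\in\mc{T}$ and let $\mc{D}_0,\mc{D}_1,\ldots$ be rich in $\mc{T}$. There is an $\mc{R}$-good $K^*\subseteq K$ that is locally below every $\mc{D}_n$.
\end{lemma}
\begin{proof}
List the $\mc{R}$-requests as $\rho_e=(t_e,B_e,k_e,j_e)$, and let $K_0=K$. At stage $n$ we have a patchwork $K_n$ that meets $\rho_e$ off $E_e$ for each $e<n$. Choose $E_n\in\mc{R}$ such that $K_n$ meets $\rho_n$ off $E_n$. Using compactness and Lemma~\ref{bounded}, choose $l_n,m_n\ge n$, larger than their predecessors, such that
\begin{itemize}
\item[1)] every point of $K_n$ has an initial segment of length in $[n,l_n]$ that is $n$-free in $K_n$;
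\item[2)] for $e\le n$, we have $|B_e|+k_e+1\le m_n$, and every $\rho_e$-task $(c,i,A)$ for $K_n$ with $[c\res n]\cap E_e=\emptyset$ has a solution in $K_n$ of length at most $l_n$.
\end{itemize}
The Main Lemma gives a $\mc{D}_n$-patchwork $K_{n+1}\le_{l_n,m_n}K_n$ that meets $\rho_e$ off $E_e$ for all $e\le n$.

Let $K^*=\bigcap_nK_n$. It is nonempty and locally below each $\mc{D}_n$. Since $K^*(t,A)=\bigcap_nK_n(t,A)$, compactness gives $K^*\le_{l_n,m_n}K_n$ for all $n$. So the nodes in 1) are $n$-free in $K^*$, and $K^*$ is free.

Let $(c,i,A)$ be a $\rho_e$-task for $K^*$ with $c\notin E_e$. As $E_e$ is closed, $[c\res n]\cap E_e=\emptyset$ for some $n\ge e$. The triple is a task for $K_n$, and the solution given by 2) remains a solution in $K^*$. Hence $K^*$ is $\mc{R}$-good.
\end{proof}

\subsection{The forcing}

Assume $\diamondsuit$, and list $\cantor$ as $\langle b_\alpha:\alpha<\omega_1\rangle$. Coding closed subsets of $X$ by countable ordinals, we get countable families $\mc{D}_\alpha$ of closed sets with the following property. Whenever $\langle\mc{T}_\alpha:\alpha<\omega_1\rangle$ is an increasing continuous sequence of countable families of closed subsets of $X$ and $\mc{E}\subseteq\bigcup_\alpha\mc{T}_\alpha$, the set $\{\alpha:\mc{E}\cap\mc{T}_\alpha=\mc{D}_\alpha\}$ is stationary.

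We build increasing continuous sequences of rings $\mc{R}_\alpha$ and $\mc{R}_\alpha$-families $\mc{T}_\alpha$. Call $\beta$ \textit{active} iff $\mc{D}_\beta$ is rich in $\mc{T}_\beta$. We will ensure:
\begin{itemize}
\item[a)] $b_\alpha\in\bigcup\mc{R}_{\alpha+1}$;
\item[b)] each $K\in\mc{T}_\alpha$ has a subset $K^*\in\mc{T}_{\alpha+1}$ that is locally below $\mc{D}_\beta$ for every active $\beta\le\alpha$;
\item[c)] if $\beta\le\alpha$ is active, then $\mc{D}_\beta$ is rich in $\mc{T}_\alpha$.
\end{itemize}

Let $\mc{R}_0=\{\emptyset\}$ and let $\mc{T}_0$ consist of the sets $X(t,\emptyset)$. At limits take unions. This preserves c). It also preserves goodness and the closure property of a family, since each request and each operation $K(t,B)$ involves only finitely many reals.

Given stage $\alpha$, use c) and Lemma~\ref{fusion} to choose an $\mc{R}_\alpha$-good $K^*$ as in b) for each $K\in\mc{T}_\alpha$. (If no $\beta\le\alpha$ is active, let $K^*=K$.) Apply Lemma~\ref{add_point} to $b_\alpha$ and the family of all the sets $K$ and $K^*$ to obtain $\mc{R}_{\alpha+1}$. Let $\mc{T}_{\alpha+1}$ be the closure of this family under the operations $K\mapsto K(t,B)$, for $B\subseteq\bigcup\mc{R}_{\alpha+1}$ and $K(t,B)\ne\emptyset$. By Lemma~\ref{closure} it is an $\mc{R}_{\alpha+1}$-family.

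We verify c) for $\mc{T}_{\alpha+1}$. Let $\beta\le\alpha$ be active. Richness of $\mc{D}_\beta$ at members of $\mc{T}_\alpha$ persists. For richness at $K^*$, given $y\in K^*(t,A)$, take $S=K^*(u,\emptyset)$ for a long enough initial segment $u$ of $y$.

It remains to see that richness at $K$ implies richness at $K'=K(t_0,B)$. Suppose $K'(t,A)\ne\emptyset$, and let $u$ be the longer of $t$ and $t_0$. Then $u\sqsupseteq_At$, $u\sqsupseteq_Bt_0$ and $K(u,A\cup B)\ne\emptyset$. Take $S\in\mc{T}_{\alpha+1}$ below $\mc{D}_\beta$ with $S\subseteq K$ and $S(u,A\cup B)\ne\emptyset$. Then $S'=S(u,B)$ is in $\mc{T}_{\alpha+1}$, is below $\mc{D}_\beta$, is included in $K'$, and satisfies $S'(t,A)\ne\emptyset$. This completes the construction.

Let $\mbb{Q}=\bigcup_{\alpha<\omega_1}\mc{T}_\alpha$, ordered by inclusion. By a), if $K\in\mbb{Q}$ then every nonempty $K(t,A)$ is in $\mbb{Q}$. Let $\dot g$ name the union of the nodes $t$ for which $X(t,\emptyset)$ is in the generic filter. This is a point of $X$, which we view as a real.

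\begin{lemma}\label{finite_cover}
Let $\mc{E}\subseteq\mbb{Q}$ be dense.
\begin{itemize}
\item[1)] For all $K\in\mbb{Q}$, $t$ and $m$, there are finitely many $S_0,\ldots,S_r\in\mc{E}$, all included in $K$, such that whenever $|A|\le m$ and $K(t,A)\ne\emptyset$, some $S_i(t,A)$ is nonempty.
\item[2)] There is an active $\beta$ with $\mc{D}_\beta\subseteq\mc{E}$.
\end{itemize}
\end{lemma}
\begin{proof}
1) If $K(t,A)\ne\emptyset$, then it is a condition. So it has a subset $S\in\mc{E}$, and $S(t,A)=S\ne\emptyset$. Now use Lemma~\ref{clopen} and the compactness of $\mc{A}_m$.

2) For club many $\beta$, the family $\mc{T}_\beta$ contains witnesses to 1) for all $K\in\mc{T}_\beta$, $t$ and $m$. Then $\mc{E}\cap\mc{T}_\beta$ is rich in $\mc{T}_\beta$. Take such a $\beta$ with $\mc{E}\cap\mc{T}_\beta=\mc{D}_\beta$.
\end{proof}

\begin{lemma}\label{ccc_bounding}
The forcing $\mbb{Q}$ is c.c.c.\ and $\baire$-bounding.
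\end{lemma}
\begin{proof}
Let $W$ be a maximal antichain. By Lemma~\ref{finite_cover} there is an active $\beta$ such that each member of $\mc{D}_\beta$ is included in a member of $W$. By c), every condition has an extension below the countable set $\mc{D}_\beta$. So a countable subset of $W$ is predense, and $W$ is countable.

Let $\dot h$ name an element of $\baire$ and let $K\in\mbb{Q}$. For each $n$, take an active $\beta_n$ such that all members of $\mc{D}_{\beta_n}$ are conditions deciding $\dot h(n)$. Take $\alpha$ above all $\beta_n$ with $K\in\mc{T}_\alpha$, and let $K^*$ be as in b). For each $n$ there is an $l$ such that every nonempty $K^*(u,\emptyset)$ with $|u|=l$ decides $\dot h(n)$. These finitely many conditions are predense below $K^*$. So $K^*$ forces $\dot h$ to be bounded by a ground model function.
\end{proof}

\subsection{Building the generic}

\begin{proof}[Proof of Theorem~\ref{main}]
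Suppose first that $M\models\diamondsuit$, and let $\mbb{P}$ be $\mbb{Q}$ as constructed in $M$. By Lemma~\ref{ccc_bounding}, only the coding property remains to be proved. We may assume each $x_n\in\cantor$.

We reinterpret the conditions in $V$ by means of their trees. The statement $K(t,A)\ne\emptyset$ is arithmetical in $A$ and the tree of $K$. So the following are $\Pi^1_1$ statements about reals of $M$, and they pass from $M$ to $V$:
\begin{itemize}
\item that a given condition is free;
\item that it meets a given request off a given closed set;
\item that $S_0,\ldots,S_r$ have the covering property in Lemma~\ref{finite_cover}.
\end{itemize}
Likewise, a closed set that is countable in $M$ acquires no new points. Hence no $a_e$ lies in a member of any $\mc{R}_\alpha$.

Let $\langle\mc{E}_n:n<\omega\rangle$ list the dense subsets of $\mbb{Q}$ in $M$, and let $A_n=\{a_e:e<n\}$. We choose conditions $K_0\supseteq K_1\supseteq\cdots$ and nodes $t_0\sqsubseteq t_1\sqsubseteq\cdots$ with $K_n(t_n,A_n)\ne\emptyset$. Start with $K_0=X$ and $t_0=\emptyset$.

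At stage $n$, Lemma~\ref{finite_cover} gives an $S\in\mc{E}_n$ with $S\subseteq K_n$ and $S(t_n,A_n)\ne\emptyset$. Since $S$ is free, there is a node $u_0\sqsupseteq_{A_n}t_n$ with $S(u_0,A_{n+1})\ne\emptyset$. So far this stage has sent nothing to the members of $A_n$.

Now we send one bit to each of $a_0,\ldots,a_n$ in turn. Suppose $e\le n$ and $S(u_e,A_{n+1})\ne\emptyset$. For large $j$, the triple
$$(a_e,\ x_e(n-e),\ A_{n+1}-\{a_e\})$$
is a $(u_e,\emptyset,n,j)$-task for $S$. The condition $S$ meets this request off a set that omits $a_e$, so the task has a solution $u_{e+1}$. Again $S(u_{e+1},A_{n+1})\ne\emptyset$. End the stage by setting $t_{n+1}=u_{n+1}$ and $K_{n+1}=S(t_{n+1},\emptyset)$.

The conditions $K_n$ generate a filter $G$ that is generic over $M$, and $g=\dot g^G=\bigcup_nt_n$. Beyond the node $u_0$ of stage $e$, the bits that $g$ sends to $a_e$ are exactly $x_e(0),x_e(1),\ldots$, in this order. Hence $x_e\le_Ta_e\oplus g$.

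For general $M$, let $\mbb{P}=\mathrm{Add}(\omega_1,1)*\dot{\mbb{Q}}$. The first factor is countably closed and forces $\diamondsuit$, so $\mbb{P}$ is proper and bounding. By the hypothesis on $M$, there is a generic $H$ for the first factor, and $M[H]$ contains only countably many subsets of $\omega_1^M$. No $a_e$ is in $M[H]$, as $H$ adds no reals. Apply the first case to $M[H]$.
\end{proof}

\section{Questions}

\subsection{Is the Cohen factor needed?}

Theorem~\ref{char} falls short of a complete answer to Question 7.1 of \cite{FH} in two ways. First, it only classifies forcings that absorb a Cohen real.

\begin{question}
Does every forcing that adds an SZ function code with help?
\end{question}

\subsection{Larger forcings}

Second, Lemma~\ref{sz_needed} needs either the c.c.c.\ or a bound on the number of conditions and names.

\begin{question}
Is there a forcing of the form $\mbb{P}\times\mbb{C}$ that codes with help but adds no SZ function?
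\end{question}

\end{document}
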